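\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pr}{\mathbb{P}_\theta}
\newcommand{\pro}{\mathbb{P}_0}
\newcommand{\esp}{\mathbb{E}_\theta}
\newcommand{\espo}{\mathbb{E}_0}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Information divergence rates in pair hidden Markov models:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the two information divergence rates of a pair hidden
Markov model. Arribas-Gil, Gassiat and Matias showed that they exist, are
nonnegative, and are positive under either of two conditions. We give a short
self-contained proof. A single application of Jensen's inequality, to an
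exponentially tilted likelihood ratio, handles both rates and both conditions.
It gives positivity whenever the mean letter counts of an alignment column are
not proportional to the true ones. Consistency of estimators follows in the
usual way. An example shows that a supremum formula in the original statement
needs an additive constant, which we supply.
\end{abstract}

\section{Introduction}
\subsection{Background}

To align two biological sequences is to arrange their letters, in order, into
columns. A column holds either two homologous letters or one letter facing a
gap. Thorne, Kishino and Felsenstein (1991) derived a distribution on
alignments from a model of evolution, so that alignment parameters could be
estimated from the data. Their model fits the framework of pair hidden Markov
models (pair-HMMs), for which we refer to Durbin et al.\ (1998). Neither the
columns nor their number are observed, so the asymptotic theory of ordinary
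hidden Markov models does not apply directly.

Such a theory was provided by Arribas-Gil, Gassiat and Matias (2006), cited
below as AGM with the numbering of the arXiv version. They proved that two
normalized log-likelihoods converge (their Theorem 1), that the limits are
maximal at the true parameter, and that the inequality is strict in two
situations (their Theorem 2). Consistency of maximum likelihood and Bayesian
estimators is deduced from these facts. Arribas-Gil (2009) adapted the results
to several sequences. Arribas-Gil and Matias (2011) stated them for context
dependent emissions, referring to AGM for the proofs and singling out the
strict inequality as the delicate point. The argument of AGM is the simplest
we have found in the literature.

For convergence, AGM follow Leroux (1992). They apply the theorem of Kingman
(1968) to an auxiliary process, whose ergodicity is obtained from cylinder
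approximations and a conditional zero--one law. For the inequalities they use
three arguments, each built on Jensen's inequality. One gives nonnegativity.
One restricts the hidden path to a typical set and adds a large deviation
estimate. One conditions on a single sequence and computes its marginal law.
These arguments are written for one rate and have to be repeated for the
other.

Our proof rests on two remarks. First, the columns, \emph{with their letters},
form a finite Markov chain, and the observation is their product under
concatenation. Ergodicity is then automatic and superadditivity is immediate.
Second, all alignments of a given pair of sequences contain the same letters.
An exponential function of the letter counts can therefore be inserted in the
likelihood ratio. This yields one inequality, \eqref{key} below, which replaces
the three arguments for both rates.

The ingredients are classical. Likelihood ratios, Jensen's inequality and
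Chernoff's method all appear in AGM; the simplification lies in combining them
in a single step. The product point of view comes from random walks on groups
(Derriennic, 1980). There the analogue of the identity
$w(\theta_0)=\ell(\theta_0)$, which we obtain on the way, is the equality of
Green speed and entropy (Benjamini and Peres, 1994; Blach\`ere, Ha\"issinsky
and Mathieu, 2008). We need only the bounded case of Kingman's theorem, and we
prove it by the covering argument of Katznelson and Weiss (1982) and Steele
(1989). Thus the only limit theorems we quote are those for a stationary Markov
chain on a finite set with positive transitions: it is ergodic, time averages
converge almost surely, and the rows of the powers of its transition matrix
converge to the stationary law.

\subsection{Roadmap}

Section 2 presents the model in terms of columns. Section 3 proves the two main
results, Theorems \ref{exist} and \ref{diverge}. The continuity estimate of
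Section 3.3 and the consistency proof of Section 4 are essentially those of
AGM, and are included for completeness. Section 5 contains the example on the
supremum formula.

\section{The pair hidden Markov model}
\subsection{Model description}

Let $\A$ be a finite alphabet and $\E=\{(1,0),(0,1),(1,1)\}$. The parameter is
$\theta=(\pi,f,g,h)\in\Theta$, where $\pi$ is a transition matrix on $\E$, $f$
and $g$ are laws on $\A$, and $h$ is a law on $\A^2$ with marginals $h_X,h_Y$.
The hidden steps $(\e_t)_{t\ge1}$ form a stationary Markov chain with matrix
$\pi$ and law $\mu=(p,q,r)$, and we write $(N_t,M_t)=\e_1+\dots+\e_t$. Given
the steps, letters are emitted independently. A step $(1,0)$ appends to the
sequence $X$ a letter of law $f$, a step $(0,1)$ appends to $Y$ a letter of law
$g$, and a step $(1,1)$ appends one letter to each, with joint law $h$.

We record what is emitted at time $t$ as a \emph{column} $\xi_t$, an element of
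the finite set
\[
\C=\{(a,\emptyset),\ (\emptyset,b),\ (a,b)\;:\;a,b\in\A\},
\]
where $\emptyset$ is the empty word. For $c\in\C$, let $e(c)\in\E$ be its step
and $\gamma_\theta(c)$ its emission probability, namely $f(a)$, $g(b)$ or
$h(a,b)$. Then $(\xi_t)$ is a stationary Markov chain, with law and transitions
\[
\rho_\theta(c)=\mu(e(c))\,\gamma_\theta(c),\qquad
K_\theta(c,c')=\pi(e(c),e(c'))\,\gamma_\theta(c').
\]
Pairs of words are multiplied by concatenation in each coordinate, so that the
observation after $t$ steps is
\[
S_t=\xi_1\xi_2\cdots\xi_t=(X_{1:N_t},Y_{1:M_t}).
\]

\subsection{Observations and likelihoods}

An \emph{alignment} of a pair of words $z$ is a sequence of columns
$c_1,\dots,c_s$ whose product is $z$. Its \emph{weight} is its probability
$\rho_\theta(c_1)K_\theta(c_1,c_2)\cdots K_\theta(c_{s-1},c_s)$. Let
\[
P^s_\theta(z)=\pr(S_s=z),\qquad
Q_\theta(z)=\sum_{s\ge1}P^s_\theta(z).
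\]
Thus $P^s_\theta(z)$ is the total weight of the alignments of $z$ with $s$
columns, and $Q_\theta(z)$ is the total weight of all its alignments. Since
$S_1,S_2,\dots$ are distinct, $Q_\theta(z)=\pr(\exists s\ge1,\ S_s=z)$. The two
log-likelihoods of AGM are
\[
\ell_t(\theta)=\log P^t_\theta(S_t),\qquad w_t(\theta)=\log Q_\theta(S_t).
\]
Only the second can be computed without knowing $t$. Clearly
$\ell_t(\theta)\le w_t(\theta)\le0$. Every column holds one or two letters,
hence
\begin{equation}\label{length}
\text{every alignment of $S_t$ has at most $2t$ columns.}
\end{equation}

\subsection{Restrictions on the parameter}

For $\delta>0$, let $\Theta_\delta$ be the compact set of parameters for which
all entries of $\pi,f,g,h$ are at least $\delta$, and let
$\Theta_0=\bigcup_{\delta>0}\Theta_\delta$. On $\Theta_0$, all entries of
$\rho_\theta$ and $K_\theta$ are positive. The true parameter $\theta_0$ is
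assumed to lie in $\Theta_0$, and a subscript $0$ refers to it. The two
situations considered by AGM involve the sets
\begin{align*}
\Theta_{exp}&=\{\theta\in\Theta_0:\ \esp(\e_1)\neq\lambda\,\espo(\e_1)
\text{ for all }\lambda>0\},\\
\Theta_{marg}&=\{\theta\in\Theta_0:\ h_X=f,\ h_Y=g\}.
\end{align*}

\section{Information divergence rates}
\subsection{Existence of the rates}

For $\theta\in\Theta_0$, put
$\kappa_\theta=\min_{e,e'\in\E}\pi(e,e')/\mu(e')\in(0,1]$.

\begin{thm}\label{exist}
Let $\theta\in\Theta_0$. Then $t^{-1}\ell_t(\theta)$ and $t^{-1}w_t(\theta)$
converge, $\pro$-almost surely and in $\mathbb{L}_1$, to the finite constants
\begin{align*}
\ell(\theta)&=\lim_{t\to\infty}\frac{\espo\,\ell_t(\theta)}{t}
=\sup_{t\ge1}\frac{\espo\,\ell_t(\theta)+\log\kappa_\theta}{t},\\
w(\theta)&=\lim_{t\to\infty}\frac{\espo\,w_t(\theta)}{t}
=\sup_{t\ge1}\frac{\espo\,w_t(\theta)+\log\kappa_\theta}{t}.
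\end{align*}
\end{thm}

\begin{defi}
The information divergence rates at $\theta\in\Theta_0$ are
\[
D(\theta|\theta_0)=w(\theta_0)-w(\theta),\qquad
D^*(\theta|\theta_0)=\ell(\theta_0)-\ell(\theta).
\]
\end{defi}

AGM state the suprema without the term $\log\kappa_\theta$. This term vanishes
when the hidden steps are independent under $\theta$. In general the formulas
are false without it, as Section 5 shows. The limits themselves are unaffected.

The following lemma is the bounded case of Kingman's theorem.

\begin{lemma}\label{kingman}
For $0\le s<t$, let $W_{s,t}=F_{t-s}(\xi_{s+1},\dots,\xi_t)$, where the $F_k$
are nonpositive real functions. Suppose that $W_{i,t}\ge W_{i,s}+W_{s,t}$
whenever $i<s<t$. Then $t^{-1}W_{0,t}$ converges $\pro$-almost surely and in
$\mathbb{L}_1$ to $\sup_t t^{-1}\espo W_{0,t}$.
\end{lemma}

\begin{proof}
Let $C=\max|F_1|$, so that $-Ct\le W_{0,t}\le0$, and let
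$\Lambda=\limsup t^{-1}W_{0,t}$. As $W_{0,t}\ge W_{1,t}-C$, shifting the chain
cannot increase $\Lambda$. By stationarity $\Lambda$ is almost surely
invariant, hence constant by ergodicity.

Fix $a<\Lambda$ and $L\ge1$, and note that $a<0$. Call $s$ \emph{bad} if
$W_{s,s+k}<ak$ for all $1\le k\le L$. The probability $b_L$ of this event does
not depend on $s$, and tends to $0$ as $L\to\infty$ because $a<\Lambda$. Go
from $0$ to $t$ as follows. From a point $s\le t-L$ that is not bad, jump to
some $s+k$ with $k\le L$ and $W_{s,s+k}\ge ak$. From any other point, move to
$s+1$. Superadditivity gives
\[
W_{0,t}\ge at-C\big(L+\#\{s<t:\ s\text{ is bad}\}\big).
\]
By the ergodic theorem, $\liminf t^{-1}W_{0,t}\ge a-Cb_L$ almost surely.
Letting $L\to\infty$ and $a\uparrow\Lambda$ proves almost sure convergence, and
$\mathbb{L}_1$ convergence follows by boundedness. Finally,
$\espo W_{0,jt}\ge j\,\espo W_{0,t}$ for all $j$, so the limit is the supremum.
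\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Concatenating an alignment of $z$ with an alignment of $z'$ gives an alignment
of $zz'$. This operation is injective, since the number of letters in $z$
determines the cut. As $K_\theta(c,c')\ge\kappa_\theta\rho_\theta(c')$, the
resulting weight is at least $\kappa_\theta$ times the product of the two
weights. Summing over alignments,
\[
P^{s+t}_\theta(zz')\ge\kappa_\theta P^s_\theta(z)P^t_\theta(z'),\qquad
Q_\theta(zz')\ge\kappa_\theta Q_\theta(z)Q_\theta(z').
\]
Hence Lemma \ref{kingman} applies both to
$W_{s,t}=\log[\kappa_\theta P^{t-s}_\theta(\xi_{s+1}\cdots\xi_t)]$ and to
$W_{s,t}=\log[\kappa_\theta Q_\theta(\xi_{s+1}\cdots\xi_t)]$.
\end{proof}

\subsection{Divergence properties}

For a pair of words $z=(x,y)$, let $\chi(z)\in\R^{\A}\times\R^{\A}$ list the
number of occurrences of each letter in $x$ and in $y$. Then
$\chi(S_t)=\chi(\xi_1)+\dots+\chi(\xi_t)$, and the mean letter counts of one
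column are
\[
v_\theta=\esp\,\chi(\xi_1)=(pf+rh_X,\ qg+rh_Y).
\]

\begin{thm}\label{diverge}
Let $\theta\in\Theta_0$.
\begin{itemize}
\item[i)] $D^*(\theta|\theta_0)\ge D(\theta|\theta_0)\ge0$.
\item[ii)] Both rates are positive if $v_\theta$ is not a positive multiple of
$v_0$.
\item[iii)] In particular, both rates are positive if $\theta\in\Theta_{exp}$,
and also if $\theta,\theta_0\in\Theta_{marg}$ and $(f,g)\neq(f_0,g_0)$.
\end{itemize}
\end{thm}

Points i) and iii) contain Theorem 2 of AGM. Like that theorem, ours does not
decide positivity when $\theta,\theta_0\in\Theta_{marg}$, $p=q$, $p_0=q_0$ and
$(f,g)=(f_0,g_0)$. The proof uses the first step of Chernoff's method, in the
following form.

\begin{lemma}\label{moment}
Let $\theta\in\Theta_0$ and let $\psi:\C\to\R$ satisfy $\esp\,\psi(\xi_1)<0$.
For some $\lambda>0$, the sequence
$a_s=\esp\exp\{\lambda\sum_{i=1}^s\psi(\xi_i)\}$ is bounded.
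\end{lemma}

\begin{proof}
Since $K^j_\theta(c,\cdot)\to\rho_\theta$, there is a $k$ such that
$T=\psi(\xi_2)+\dots+\psi(\xi_{k+1})$ satisfies $\esp(T\,|\,\xi_1=c)<0$ for all
$c\in\C$. The finitely many functions
$\lambda\mapsto\esp(e^{\lambda T}\,|\,\xi_1=c)$ equal $1$ at $0$ and have
negative derivative there, so they are all at most $1$ at some $\lambda>0$. The
Markov property then gives $a_{s+k}\le a_s$ for all $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diverge}]
Let $u\in\R^\A\times\R^\A$ be any vector for which
$C=\sup_s\esp\,e^{\langle u,\chi(S_s)\rangle}$ is finite. Summing over the
possible values $z$ of $S_t$ and using \eqref{length},
\[
\espo\left[\frac{Q_\theta(S_t)\,e^{\langle u,\chi(S_t)\rangle}}
{P^t_0(S_t)}\right]
=\sum_z\sum_{s=1}^{2t}P^s_\theta(z)\,e^{\langle u,\chi(z)\rangle}
\le\sum_{s=1}^{2t}\esp\,e^{\langle u,\chi(S_s)\rangle}\le 2Ct .
\]
By Jensen's inequality,
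$\espo w_t(\theta)+t\langle u,v_0\rangle-\espo\ell_t(\theta_0)\le\log(2Ct)$.
Dividing by $t$ and letting $t\to\infty$, we obtain
$w(\theta)+\langle u,v_0\rangle\le\ell(\theta_0)$. The choice
$\theta=\theta_0$, $u=0$, together with $\ell\le w$, shows that
$w(\theta_0)=\ell(\theta_0)$. Using $\ell\le w$ once more,
\begin{equation}\label{key}
D^*(\theta|\theta_0)\ \ge\ D(\theta|\theta_0)\ \ge\ \langle u,v_0\rangle .
\end{equation}

Point i) is the case $u=0$.

For ii), let $y=v_0/\|v_0\|-v_\theta/\|v_\theta\|$, with the Euclidean norm. By
the strict Cauchy--Schwarz inequality,
$\langle y,v_\theta\rangle<0<\langle y,v_0\rangle$. Lemma \ref{moment}, applied
to $\psi=\langle y,\chi\rangle$, provides $\lambda>0$ for which $u=\lambda y$
is allowed in \eqref{key}. Thus both rates are at least
$\lambda\langle y,v_0\rangle>0$.

For iii), suppose that $v_\theta=\lambda v_0$ with $\lambda>0$. Summing the
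coordinates in each of the two blocks gives $\esp(\e_1)=\lambda\,\espo(\e_1)$,
so $\theta\notin\Theta_{exp}$. On $\Theta_{marg}$ the two blocks are $(p+r)f$
and $(q+r)g$, so if both parameters lie in this set, normalizing each block
gives $f=f_0$ and $g=g_0$.
\end{proof}

\subsection{Continuity properties}

\begin{lemma}\label{equi}
The functions $t^{-1}\ell_t$ and $t^{-1}w_t$, $t\ge1$, are uniformly
equicontinuous on $\Theta_\delta$.
\end{lemma}

Applying Theorem \ref{exist} on a countable dense subset of the compact set
$\Theta_\delta$, we deduce:

\begin{cor}\label{unif}
The functions $\ell$ and $w$ are uniformly continuous on $\Theta_\delta$, and
$\pro$-almost surely $t^{-1}\ell_t\to\ell$ and $t^{-1}w_t\to w$ uniformly on
$\Theta_\delta$.
\end{cor}

\begin{proof}[Proof of Lemma \ref{equi}]
Let $d(\theta,\theta')$ be the largest absolute difference between the
logarithms of corresponding entries of $(\rho_\theta,K_\theta)$ and
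$(\rho_{\theta'},K_{\theta'})$. The stationary law of a positive transition
matrix depends continuously on it. Hence $d$ is uniformly continuous on
$\Theta_\delta^2$, and it vanishes on the diagonal. By \eqref{length}, the
weight of an alignment of $S_t$ is a product of at most $2t$ such entries.
Summing over alignments gives
$|w_t(\theta)-w_t(\theta')|\le 2t\,d(\theta,\theta')$, and likewise for
$\ell_t$.
\end{proof}

\section{Statistical properties of estimators}

Let $\beta\mapsto\theta(\beta)$ be a continuous map from a metric space to
$\Theta$, with $\theta(\beta_0)=\theta_0\in\Theta_\delta$, and let
$B_\delta=\theta^{-1}(\Theta_\delta)$. We take $B_\delta$ to be compact. This is
implicit in AGM, whose argument passes from a unique maximum to a well
separated one. Let $\widehat\beta_t$ maximize $w_t(\theta(\beta))$ over
$B_\delta$. Given a prior $\nu$ on $B_\delta$, let $\nu_t$ be the probability
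measure proportional to $Q_{\theta(\beta)}(S_t)\,\nu(d\beta)$.

\begin{thm}\label{consistency}
Suppose that $\beta_0$ is the only maximizer of $w(\theta(\beta))$ on
$B_\delta$. Then, $\pro$-almost surely, $\widehat\beta_t\to\beta_0$. If $\nu$
gives positive mass to every neighbourhood of $\beta_0$, then, $\pro$-almost
surely, $\nu_t$ converges weakly to the Dirac mass at $\beta_0$.
\end{thm}

By Theorem \ref{diverge}, the hypothesis holds if $v_{\theta(\beta)}$ is
proportional to $v_0$ only for $\beta=\beta_0$. The proof is the standard one,
which goes back to Wald (1949).

\begin{proof}
Write $G(\beta)=w(\theta(\beta))$ and $G_t(\beta)=t^{-1}w_t(\theta(\beta))$,
and work on the almost sure event of Corollary \ref{unif}. Let $U$ be an open
neighbourhood of $\beta_0$ in $B_\delta$. By compactness and continuity, there
are $\eta>0$ and a neighbourhood $U'$ of $\beta_0$ such that
$G\le G(\beta_0)-4\eta$ outside $U$ and $G\ge G(\beta_0)-\eta$ on $U'$. For
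large $t$ we have $|G_t-G|\le\eta$ everywhere, so
$\sup_{B_\delta\setminus U}G_t\le\inf_{U'}G_t-\eta$. Therefore
$\widehat\beta_t\in U$ and
$\nu_t(B_\delta\setminus U)\le e^{-\eta t}/\nu(U')$.
\end{proof}

\section{An example}

We show that $\log\kappa_\theta$ cannot be dropped from either supremum in
Theorem \ref{exist}. Fix any positive emission laws, common to $\theta_0$ and
$\theta$. Under $\theta_0$, let the steps be independent, with
$(p_0,q_0,r_0)=(0.8,0.1,0.1)$. Under $\theta$, let $\pi$ have diagonal entries
$\eta\in(0,1)$ and off-diagonal entries $(1-\eta)/2$. Then $\mu$ is uniform, so
$\espo\ell_1(\theta)=\espo\log\rho_\theta(\xi_1)$ does not depend on $\eta$.
Moreover $\espo w_1(\theta)\ge\espo\ell_1(\theta)$.

A path ending at $(n,m)$ has at least $n-m$ horizontal steps, and they form at
most $m+1$ runs. It therefore has at least $n-2m-1$ transitions from $(1,0)$ to
itself. There are at most $3^{2t+1}$ paths with at most $2t$ steps, so
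\[
w_t(\theta)\le(2t+1)\log3+(N_t-2M_t-1)\log\eta .
\]
Under $\pro$, $(N_t-2M_t)/t\to 0.9-0.4=1/2$, whence
$\ell(\theta)\le w(\theta)\le\log9+\frac12\log\eta$. For small $\eta$, both
limits are thus strictly less than $\espo\ell_1(\theta)$. Neither of them equals
the supremum of the corresponding normalized expectations.

\end{document}
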